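\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}

\title[A short proof of the rough local limit theorem]{The rough local limit theorem in relatively hyperbolic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\ee{\mathrm{e}}
\newcommand\Hc{\mathcal{H}}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\begin{abstract}
We give a short proof of Dussaule's estimate $p_n\asymp R^{-n}n^{-3/2}$ for the return probabilities of spectrally positive-recurrent random walks on relatively hyperbolic groups.
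The original proof takes as input the Ancona inequalities up to the spectral radius.
Here they are proved along the way, by the Cauchy--Schwarz inequality and an absorption argument.
We use no relative geodesics, no superexponential estimate and no Tauberian theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random walks and return probabilities}
Let $\Gamma$ be a finitely generated group with identity $e$, and let $\mu$ be a probability measure on it.
The $\mu$-random walk has transition probabilities $p_n(x,y)=\mu^{*n}(x^{-1}y)$.
One calls $\mu$ admissible when every element of $\Gamma$ is a product of elements of its support, symmetric when it is invariant under inversion, and aperiodic when $p_n(e,e)$ vanishes for only finitely many $n$.
The return probabilities $p_n(e,e)$ are usually studied through the Green function
$$G_r(x,y)=\sum_{n\geq 0}p_n(x,y)r^n.$$
We write $G(r)=G_r(e,e)$ and denote by $R$ the radius of convergence of this series.

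For a finitely supported measure with the three properties above on a non-elementary hyperbolic group, $p_n(e,e)\sim CR^{-n}n^{-3/2}$.
This is due to S.~Gou\"ezel \cite{Gouezel}, after work of P.~Gerl and W.~Woess \cite{GerlWoess} and S.~Lalley \cite{Lalley} on free groups, and of S.~Gou\"ezel and S.~Lalley \cite{GouezelLalley} on cocompact Fuchsian groups.
On a free product the exponent can depend on the measure, as D.~Cartwright \cite{Cartwright} discovered (see also \cite{CandelleroGilch} and \cite{Woess}).
On a relatively hyperbolic group, the exponent $3/2$ thus requires an assumption on $\mu$.

\medskip
Suppose that $\Gamma$ is relatively hyperbolic, meaning that it has a geometrically finite action on a proper geodesic hyperbolic space $X$.
It is non-elementary when its limit set is infinite.
The maximal parabolic subgroups fall into finitely many conjugacy classes, and we let $\Omega_0$ be any set of representatives.
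For a subgroup $\Hc$ of $\Gamma$, put
$$I^{(2)}_{\Hc}(r)=\sum_{h,h'\in\Hc}G_r(e,h)G_r(h,h')G_r(h',e).$$

\begin{definition}[M.~Dussaule \cite{Dussaule1}]
The measure $\mu$ has finite Green moments when $I^{(2)}_{\Hc}(R)$ is finite for all $\Hc\in\Omega_0$.
It is divergent when $G'(R)=+\infty$.
It is spectrally positive-recurrent when both conditions hold.
\end{definition}

The notation $f\lesssim g$ stands for $f\leq Cg$ with $C$ a constant, and $f\asymp g$ stands for $f\lesssim g\lesssim f$.
Our purpose is to give a simple proof of the main result of \cite{Dussaule1}.

\begin{theorem}[{\cite[Theorem~1.4]{Dussaule1}}]\label{thmmain}
Let $\mu$ be a finitely supported, admissible, symmetric and aperiodic probability measure on a non-elementary relatively hyperbolic group.
If $\mu$ is spectrally positive-recurrent, then, as $n$ tends to infinity,
$$p_n(e,e)\asymp R^{-n}n^{-3/2}.$$
\end{theorem}

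As in \cite{Dussaule1}, and following the plan of \cite{GouezelLalley} and \cite{Gouezel}, we derive it from a pair of differential inequalities.
They contain \cite[Theorem~1.5]{Dussaule1}.

\begin{theorem}\label{thmGreen}
Let $\mu$ be a finitely supported, admissible and symmetric probability measure on a non-elementary relatively hyperbolic group.
Uniformly in $r\in[1,R)$,
$$G'(r)^3\lesssim G''(r)\lesssim G'(r)^3\Big(1+\sum_{\Hc\in\Omega_0}I^{(2)}_{\Hc}(r)\Big).$$
\end{theorem}

The only earlier proof of Theorem~\ref{thmmain} that we know of is the original one.
The sequel \cite{Dussaule2} gives an exact asymptotic under a stronger assumption, and \cite{DPT} is mainly concerned with measures that are not divergent.

The deepest input of the original proof is the family of weak Ancona inequalities up to $r=R$, quoted from M.~Dussaule and I.~Gekhtman \cite{DG}.
They extend results of A.~Ancona \cite{Ancona}, of \cite{Gouezel} and of \cite{GGPY}.
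The known route to them has two stages.
One first constructs exponentially many barriers, to show that trajectories avoiding a large ball have superexponentially small weight, and one then runs an induction on scales.
In the relative case, one also needs theorems comparing the Floyd metric with the geometry of the group.

Our main contribution is to replace all this by the argument of Section~\ref{SectionAncona}.
We consider a weighted sum $\Phi(z)$ of the quantities $G_r(u,z)^2$, over the points $u$ lying opposite to $z$ as seen from $e$.
The Cauchy--Schwarz inequality bounds $G_r(x,z)^2$ by a product $\Phi(x)\Phi(z)$ of such sums.
Inserting this bound in the definition of $\Phi(z)$ gives $\Phi(z)\lesssim G_r(e,z)^2$, and the Ancona inequalities follow.

The remaining steps are shortened too.
In \cite{Dussaule1}, Theorem~\ref{thmGreen} comes from a case analysis of relative geodesics based on bounded coset penetration.
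We work in $X$, where each of its two inequalities reduces to one change of variables.
The last step of \cite{Dussaule1} uses a Tauberian theorem and a spectral result of \cite{GouezelLalley}.
We only use the value of the norm of the Markov operator.

\subsection{Organization of the paper}
Section~\ref{Sectiongeometry} contains five elementary geometric lemmas.
All are variants of known facts, and we prove each of them.

In Section~\ref{SectionGreen}, we show that $G_R$ is square summable against any exponential weight.
This is a form of the supermultiplicativity argument of \cite[Lemma~2.5]{Gouezel}.

Section~\ref{SectionAncona} is devoted to the Ancona inequalities.
The use of the Cauchy--Schwarz inequality and of sums of $G_R(x,y)^2$ over pairs with small Gromov product comes from the proof of \cite[Lemma~2.6]{Gouezel}.
Measuring trajectories by a rescaled length is the point of view of \cite{GGPY} and \cite{DG}, and absorbing a small term is a common device in analysis.
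What appears to be new is their combination in Lemma~\ref{lemmaCS} and Proposition~\ref{propabsorption}.

Theorem~\ref{thmGreen} is proved in Section~\ref{Sectionderivatives}.
The underlying pictures are the tripod of \cite[Proposition~3.2]{Gouezel} and the tripod with a parabolic triangle at its center of \cite[Section~5.2]{Dussaule1}.
Theorem~\ref{thmmain} is deduced in Section~\ref{Sectionfinal}, by a classical monotonicity argument similar to the last lemma of \cite{Dussaule1}.

\medskip
Besides basic properties of hyperbolic spaces and limit sets, we quote only the description of geometrically finite actions by horoballs (Section~\ref{Sectionhoroballs}) and two classical theorems of H.~Kesten and Y.~Guivarc'h on non-amenable groups (Section~\ref{Sectionclassical}).

\section{Relatively hyperbolic groups}\label{Sectiongeometry}

\subsection{Horoballs and Gromov products}\label{Sectionhoroballs}
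Let $(X,d)$ be a proper geodesic hyperbolic space.
The Busemann function of a geodesic ray $\sigma$ is the $1$-Lipschitz function
$$\beta(q)=\lim_{t\to\infty}\big(d(q,\sigma(t))-t\big).$$
A horoball centered at the endpoint of $\sigma$ is an open set $B\subset X$ such that $\beta$ is bounded above on $B$ and bounded below on $X\setminus B$.

From now on, $\Gamma$ is a non-elementary relatively hyperbolic group.
We use the following standard form of the definition, see \cite[Section~6]{Bowditch} and \cite[Sections~3 and~5]{Hruska}.
The group $\Gamma$ acts properly discontinuously by isometries on such a space $X$, with limit set the whole boundary $\partial X$, which is infinite.
There is a $\Gamma$-invariant family of pairwise disjoint horoballs, one centered at each parabolic point, and $\Gamma$ acts cocompactly on the complement $Y$ of their union.
These horoballs form finitely many orbits, and their stabilizers are the conjugates of the elements of $\Omega_0$.
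We also recall that, the action being non-elementary, $\Gamma$ contains a non-abelian free group and every orbit in $\partial X$ is dense, see \cite[Chapter~8]{GhysHarpe} and \cite[Section~5]{Coornaert}.

Below, horoballs are members of this family.
The frontier $\Fr B$ of a horoball $B$ is contained in $Y$.
Fix $o\in Y$.
There is a constant $D$ with the following properties.
\begin{itemize}
\item[(H1)] Every point of $Y$ is within $D$ of $\Gamma o$.
\item[(H2)] For every horoball $B$, there is a Busemann function $\beta$ such that $\beta\leq D$ on $B\cup\Fr B$ and $\beta\geq -D$ on $X\setminus B$.
\item[(H3)] For every horoball $B$, there are $g\in\Gamma$ and $\Hc\in\Omega_0$ such that every point of $\Fr B$ is within $D$ of $g\Hc o$.
\end{itemize}
The first two are immediate.
For the third, we may translate $B$ so that its stabilizer is some $\Hc\in\Omega_0$.
A point of $\Fr B$ is within $D$ of some $go$, and then $g^{-1}B$ comes within $D$ of $o$.
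Moving towards the center of $g^{-1}B$ and using (H2), we find in it a unit ball at bounded distance from $o$.
Since $X$ is proper and the horoballs are disjoint, there are finitely many possibilities for $g^{-1}B$, that is, for the coset $\Hc g$.
So (H3) holds after enlarging $D$.

\medskip
The Gromov product $(x|y)_q=\frac12\big(d(x,q)+d(q,y)-d(x,y)\big)$ satisfies, for some $\delta\geq0$ and all points of $X$,
\begin{equation}\label{eqhyperbolic}
(x|z)_q\geq\min\{(x|y)_q,(y|z)_q\}-\delta.
\end{equation}
Expanding the products shows that
\begin{equation}\label{eqidentity}
d(x,q)=(y|z)_x+(x|y)_q+(x|z)_q-(y|z)_q.
\end{equation}
Call $c$ a \emph{center} of $x,y,z$ if $(x|y)_c$, $(y|z)_c$ and $(x|z)_c$ are at most $\delta$.
Every geodesic $[x,z]$ contains a center.
Indeed, by continuity it contains a point $c$ with $(x|y)_c=(y|z)_c$, and this common value is at most $\delta$ by~\eqref{eqhyperbolic}, since $(x|z)_c=0$.

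In distances, geodesics and Gromov products, an element $x$ of $\Gamma$ stands for the point $xo$.
We write $|x|=d(e,x)$ and $(x|y)=(x|y)_e$, so that
$$|x|-d(x,y)\leq (x|y)\leq |x|.$$
The sets $\{x\in\Gamma:|x|\leq L\}$ are finite.
We will never use a word metric.

\subsection{Three consequences of hyperbolicity}
\begin{lemma}\label{lemmacounting}
For every $K\geq0$, there exists $C$ such that for all $x,y,z\in\Gamma$,
\begin{enumerate}
\item at most $C(1+d(x,y))$ elements $u\in\Gamma$ satisfy $(x|y)_u\leq K$,
\item at most $C$ elements $u\in\Gamma$ satisfy $\max\{(x|y)_u,(y|z)_u,(x|z)_u\}\leq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(x|y)_u\leq K$, $(x|y)_v\leq K$ and $d(x,u)\leq d(x,v)$.
We have $(u|y)_x=d(x,u)-(x|y)_u$, and likewise for $v$.
So~\eqref{eqhyperbolic} gives $(u|v)_x\geq d(x,u)-K-\delta$, that is,
$$d(u,v)\leq d(x,v)-d(x,u)+2K+2\delta.$$
Hence the number of $u$ with $(x|y)_u\leq K$ and with $d(x,u)$ in a given interval of length $1$ is bounded in terms of $K$.
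In the first case, $0\leq d(x,u)\leq d(x,y)+K$.
In the second, $d(x,u)$ is within $2K$ of $(y|z)_x$, by~\eqref{eqidentity}.
\end{proof}

\begin{lemma}\label{lemmathreesets}
There are subsets $A_1,A_2,A_3$ of $\Gamma$, a finite set $F_0\subset\Gamma$ and a constant $K_0$ such that $\Gamma=F_0A_i$ for each $i$, and $(x|y)\leq K_0$ whenever $x\in A_i$, $y\in A_j$ and $i\neq j$.
\end{lemma}

\begin{proof}
In the compact space $X\cup\partial X$, choose open sets $U_1,U_2,U_3$ that meet $\partial X$ and have disjoint closures.
Let $A_i=\{x\in\Gamma:xo\in U_i\}$.
The constant $K_0$ exists because two sequences with $(x_n|y_n)\to\infty$ have a common accumulation point.
Every orbit in $X\cup\partial X$ accumulates on all of $\partial X$, hence meets $U_i$.
So the translates of $U_i$ cover $X\cup\partial X$, and finitely many of them suffice.
\end{proof}

Fix once and for all $\epsilon>0$ such that $\ee^{2\epsilon\delta}\leq2$, and let $\rho(x,y)=\ee^{-\epsilon(x|y)}$.
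The next lemma is A.~H.~Frink's chain inequality \cite{Frink}, familiar from the construction of visual metrics \cite[Chapter~7]{GhysHarpe}.

\begin{lemma}\label{lemmachain}
For all $n\geq1$ and $x_0,\dots,x_n\in\Gamma$, we have
$$\rho(x_0,x_n)\leq2\sum_{k=1}^n\rho(x_{k-1},x_k).$$
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear.
Let $\Sigma$ be the sum.
Choose $m\in\{1,\dots,n\}$ such that the terms with $k<m$ add up to at most $\Sigma/2$, and so do the terms with $k>m$.
Then $\rho(x_0,x_{m-1})$, $\rho(x_{m-1},x_m)$ and $\rho(x_m,x_n)$ are at most $\Sigma$, where the first is omitted if $m=1$ and the last if $m=n$.
At most two applications of~\eqref{eqhyperbolic} give $\rho(x_0,x_n)\leq\ee^{2\epsilon\delta}\Sigma\leq 2\Sigma$.
\end{proof}

\subsection{Two consequences of geometrical finiteness}
The first lemma is a metric form of the expansivity property studied by V.~Gerasimov \cite{Gerasimov}.

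\begin{lemma}\label{lemmarecenter}
For every $K\geq0$, there is a finite set $F\subset\Gamma$ with the following property.
If $x,z\in\Gamma$ and $(x|z)\leq K$, then $(x|z)_f\leq D$ for some $f\in F$.
\end{lemma}

\begin{proof}
It is enough to find a point of $[x,z]\cap Y$ whose distance to $o$ is bounded in terms of $K$.
Indeed, by (H1) such a point is within $D$ of some $f\in\Gamma$, and then $(x|z)_f\leq D$ and $|f|$ is bounded.

Let $c\in[x,z]$ be a center of $x,o,z$.
By~\eqref{eqidentity}, $d(o,c)\leq K+2\delta$, so we are done if $c\in Y$.
Otherwise $c$ lies in a horoball $B$.
The endpoints of $[x,z]$ are in $Y$, so this geodesic meets $\Fr B$ at two points $q_1,q_2$, one on each side of $c$.
Let $\beta$ be as in (H2), defined by a ray $\sigma$.
Since $(q_1|q_2)_c=0$, by~\eqref{eqhyperbolic} there is an index $i$ such that $(q_i|\sigma(t))_c\leq\delta$ for arbitrarily large $t$.
In the limit,
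$$d(c,q_i)\leq\beta(q_i)-\beta(c)+2\delta.$$
Now $\beta(q_i)\leq D$ and $\beta(c)\geq\beta(o)-d(o,c)\geq-D-K-2\delta$.
Thus $q_i$ is the required point.
\end{proof}

The second lemma says that every triangle has a central coset.
See \cite{Drutu} for the corresponding property of the Cayley graph.

\begin{lemma}\label{lemmatriangle}
For all $x_1,x_2,x_3\in\Gamma$, there are a subgroup $\Hc$, either trivial or in $\Omega_0$, and elements $a_1,a_2,a_3$ of a single left coset of $\Hc$ such that, for $i\neq j$,
$$(x_i|x_j)_{a_i}+(a_i|x_j)_{a_j}\leq\delta+2D.$$
\end{lemma}

\begin{proof}
Let $c$ be a center of $x_1,x_2,x_3$.
We choose $q_i\in[c,x_i]$ and $a_i\in\Gamma$ with $d(q_i,a_i)\leq D$, as follows.
If $c\in Y$, take $q_i=c$, and $a_1=a_2=a_3$ given by (H1).
If $c$ lies in a horoball $B$, take $q_i\in[c,x_i]\cap\Fr B$, and $a_i$ in the coset given by (H3).
In both cases,
$$d(x_i,q_i)+d(q_i,q_j)+d(q_j,x_j)\leq d(x_i,c)+d(c,x_j)\leq d(x_i,x_j)+2\delta.$$
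Therefore
$$d(x_i,a_i)+d(a_i,a_j)+d(a_j,x_j)-d(x_i,x_j)\leq2\delta+4D,$$
and the left-hand side is twice the sum in the statement.
\end{proof}

\section{Preliminary estimates on the Green function}\label{SectionGreen}
In the rest of the paper, $\mu$ is finitely supported, admissible and symmetric.
In particular $G_r(x,y)=G_r(y,x)=G_r(e,x^{-1}y)$.
Unless stated otherwise, $r$ ranges over $[1,R)$.
Constants never depend on $r$.

\subsection{Classical facts}\label{Sectionclassical}
The group $\Gamma$ is non-amenable.
By Kesten's theorem \cite{Kesten} (see also \cite[Section~12]{Woess}), the Markov operator $P$, which is self-adjoint on $\ell^2(\Gamma)$, has norm $1/R<1$.
By Guivarc'h's theorem (\cite[p.~85]{Guivarch}, see also \cite[Theorem~7.8]{Woess}), $G(R)$ is finite.

A trajectory is a finite sequence $\gamma=(x_0,\dots,x_n)$, $n\geq0$, whose weight
$$W_r(\gamma)=\prod_{k=1}^nr\mu(x_{k-1}^{-1}x_k)$$
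is positive.
Thus $G_r(x,z)$ is the total weight of the trajectories from $x$ to $z$.
Cutting at the first visit to $y$, one sees that those visiting $y$ have total weight $G_r(x,y)G_r(y,z)/G(r)$.
Hence
\begin{equation}\label{eqsuper}
G_r(x,y)G_r(y,z)\leq G(R)\,G_r(x,z).
\end{equation}
For every $n$ we have $G_r(e,z)\geq p_n(e,f)G_r(f,z)$.
By admissibility, this gives Harnack's inequality: for each finite set $F\subset\Gamma$, there is a constant $C_F$ such that
\begin{equation}\label{eqHarnack}
G_r(f,z)\leq C_F\,G_r(e,z)\qquad(f\in F,\ z\in\Gamma).
\end{equation}
Concatenating a trajectory from $x$ to $u$ and a trajectory from $u$ to $z$ produces a trajectory with a marked visit to $u$.
This is a bijection, so
\begin{equation}\label{eqmarked}
G_r(x,u)G_r(u,z)=\sum_{\gamma\text{ from }x\text{ to }z}W_r(\gamma)\,\#\{k:x_k=u\}.
\end{equation}
In the same way, marking one or two times on a loop gives
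\begin{align*}
I^{(1)}(r)&:=\sum_{x\in\Gamma}G_r(e,x)^2=\sum_{n\geq0}(n+1)p_n(e,e)r^n,\\
I^{(2)}(r)&:=\sum_{x,y\in\Gamma}G_r(e,x)G_r(x,y)G_r(y,e)=\sum_{n\geq0}\binom{n+2}{2}p_n(e,e)r^n.
\end{align*}
Both are finite for $r<R$.
Since $p_2(e,e)>0$, comparing coefficients shows that
\begin{equation}\label{eqderivatives}
I^{(1)}(r)\asymp G'(r)\quad\text{and}\quad I^{(2)}(r)\asymp G''(r).
\end{equation}

\subsection{Square summability at $R$}
For $s\in[0,1]$, let
$$Z_r(s)=\sum_{g\in\Gamma}\ee^{-s|g|}G_r(e,g)^2\leq I^{(1)}(r).$$
With the notation of Lemma~\ref{lemmathreesets}, every $g$ can be written as $fx$ with $f\in F_0$ and $x\in A_i$.
Then $|g|\geq|x|-|f|$, and $G_r(e,g)=G_r(f^{-1},x)\lesssim G_r(e,x)$ by~\eqref{eqHarnack}.
So, uniformly in $s$,
\begin{equation}\label{eqAi}
Z_r(s)\lesssim\sum_{x\in A_i}\ee^{-s|x|}G_r(e,x)^2\qquad(i=1,2,3).
\end{equation}

\begin{proposition}\label{propsummable}
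For all $s>0$ and $K\geq0$,
$$\sum_{x,y\in\Gamma\,:\,(x|y)\leq K}\ee^{-s|x|-s|y|}G_R(x,y)^2<+\infty.$$
\end{proposition}

\begin{proof}
We may assume that $s\leq1$.
Put $g=x^{-1}y$ and $u=x^{-1}$.
Then $|g|\leq|x|+|y|$ and $(x|y)=(e|g)_u$.
By Lemma~\ref{lemmacounting}~(1), for all $r\in[1,R]$,
\begin{equation}\label{eqpairs}
\sum_{(x|y)\leq K}\ee^{-s|x|-s|y|}G_r(x,y)^2\leq C_K\sum_{g\in\Gamma}(1+|g|)\ee^{-s|g|}G_r(e,g)^2.
\end{equation}
Let $r<R$, so that $Z_r$ is finite, positive and differentiable on $(0,1]$.
We apply~\eqref{eqAi}, then~\eqref{eqsuper}, then~\eqref{eqpairs} with $K=K_0$.
Uniformly in $r$ and $s$, this gives
$$Z_r(s)^2\lesssim\sum_{x\in A_1,\,y\in A_2}\ee^{-s|x|-s|y|}G_r(x,y)^2\lesssim Z_r(s)-Z_r'(s).$$
Thus the positive function $s\mapsto\ee^s/Z_r(s)$ has derivative at least $\kappa$ on $(0,1]$, for some $\kappa>0$ independent of $r$.
Hence $Z_r(s)\leq\ee^s/(\kappa s)$.
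By monotone convergence, $Z_R$ is finite on $(0,1]$.
For $r=R$, the right-hand side of~\eqref{eqpairs} is at most a multiple of $Z_R(s/2)$, so it is finite.
\end{proof}

\section{Ancona inequalities}\label{SectionAncona}
We now prove a converse to~\eqref{eqsuper}.
It is the version in $X$ of the weak relative Ancona inequalities of \cite{DG}.

\begin{theorem}\label{thmAncona}
For every $K\geq0$, there exists $C$ such that for all $r\in[1,R]$ and all $x,y,z\in\Gamma$ with $(x|z)_y\leq K$,
$$G_r(x,z)\leq C\,G_r(x,y)G_r(y,z).$$
\end{theorem}

Let $w(u)=\ee^{-\epsilon|u|}$, with $\epsilon$ as in Lemma~\ref{lemmachain}, and define
$$\Phi_K(z)=\sum_{u\in\Gamma\,:\,(u|z)\leq K}w(u)\,G_r(u,z)^2.$$
This quantity is non-decreasing in $K$ and in $r$, and it is at most $I^{(1)}(r)$.
Let $\ell$ be the maximum of $|g|$ over the support of $\mu$, and write $K'=K+2\delta+\ell$.

\begin{lemma}\label{lemmaCS}
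If $x,z\in\Gamma$ and $(x|z)\leq K$, then
$$G_r(x,z)^2\leq C_1\,\Phi_{K'}(x)\,\Phi_{K'}(z),\qquad\text{where }C_1=16\,\ee^{2\epsilon K'}.$$
\end{lemma}

\begin{proof}
Let $S$ be the set of $u\in\Gamma$ such that $(u|x)\leq K'$ and $(u|z)\leq K'$.
We claim that every trajectory $(x_0,\dots,x_n)$ from $x$ to $z$ satisfies
\begin{equation}\label{eqcrossing}
\sum_{k\,:\,x_k\in S}w(x_k)\geq\tfrac14\,\ee^{-\epsilon K'}.
\end{equation}
If $|x_k|\leq K'$ for some $k$, then $x_k\in S$ and this term alone suffices.
So assume that $|x_k|>K'$ for all $k$.
In particular $(x_0|x)>K'$ and $(x_n|z)>K'$.
Let $i$ be the last index such that $(x_i|x)>K'$, and let $j$ be the first index $j\geq i$ such that $(x_j|z)>K'$.
Then $x_k\in S$ for $i<k<j$.
Applying~\eqref{eqhyperbolic} twice gives
$$\min\{(x|x_i),(x_i|x_j),(x_j|z)\}\leq(x|z)+2\delta\leq K'-\ell,$$
and so $(x_i|x_j)\leq K'-\ell$.
On the other hand, whenever $|k-m|\leq1$,
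$$(x_k|x_m)\geq|x_k|-\ell>K'-\ell.$$
This shows that $j\geq i+2$, and also that $\rho(x_k,x_{k\pm1})\leq\ee^{\epsilon\ell}w(x_k)$.
Each step between times $i$ and $j$ thus has an endpoint $x_k$ with $i<k<j$, and each such $k$ belongs to two steps.
By Lemma~\ref{lemmachain},
$$\ee^{-\epsilon(K'-\ell)}\leq\rho(x_i,x_j)\leq4\,\ee^{\epsilon\ell}\sum_{i<k<j}w(x_k),$$
which proves the claim.

Multiply~\eqref{eqcrossing} by the weight of the trajectory and sum over all trajectories from $x$ to $z$.
By~\eqref{eqmarked}, we obtain
$$G_r(x,z)\leq4\,\ee^{\epsilon K'}\sum_{u\in S}w(u)\,G_r(x,u)G_r(u,z).$$
The lemma follows from the Cauchy--Schwarz inequality and the symmetry of $G_r$.
\end{proof}

\begin{proposition}\label{propabsorption}
For every $K\geq0$, there exists $C$ such that $\Phi_K(z)\leq C\,G_r(e,z)^2$ for all $z\in\Gamma$ and all $r\in[1,R)$.
\end{proposition}

\begin{proof}
We may assume that $K\geq D$.
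Fix $r<R$ and $t>0$, and set
$$M=\sup_{z\in\Gamma}\frac{\Phi_K(z)}{G_r(e,z)^2+t}\leq\frac{I^{(1)}(r)}{t}<+\infty.$$
We will bound $M$ independently of $r$ and $t$.

Let $F$ be the finite set that Lemma~\ref{lemmarecenter} associates with $K'$.
If $(u|z)\leq K'$, then $(f^{-1}u|f^{-1}z)=(u|z)_f\leq K$ for some $f\in F$.
Moreover, $w(u)\leq\ee^{\epsilon|f|}w(f^{-1}u)$ and $G_r(u,z)=G_r(f^{-1}u,f^{-1}z)$.
Therefore
$$\Phi_{K'}(z)\leq\sum_{f\in F}\ee^{\epsilon|f|}\,\Phi_K(f^{-1}z)\leq M\sum_{f\in F}\ee^{\epsilon|f|}\big(G_r(f,z)^2+t\big).$$
By~\eqref{eqHarnack}, there is a constant $C_2$, independent of $r$, $t$ and $z$, such that
\begin{equation}\label{eqwiden}
\Phi_{K'}(z)\leq C_2M\big(G_r(e,z)^2+t\big).
\end{equation}

Next, Proposition~\ref{propsummable}, applied with $\epsilon$ and $K'$, says that $\sum_xw(x)\Phi_{K'}(x)$ converges for $r=R$.
So there is a finite set $E\subset\Gamma$, independent of $r$ and $t$, such that
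\begin{equation}\label{eqtail}
\sum_{x\notin E}w(x)\,\Phi_{K'}(x)\leq\frac1{2C_1C_2}.
\end{equation}

We now split the sum defining $\Phi_K(z)$.
We use~\eqref{eqHarnack} for the points of $E$ and Lemma~\ref{lemmaCS} for the others, and then apply~\eqref{eqwiden} and~\eqref{eqtail}.
With $C_3=C_E^2\,\#E$, we get
\begin{align*}
\Phi_K(z)&\leq C_3\,G_r(e,z)^2+C_1\,\Phi_{K'}(z)\sum_{x\notin E}w(x)\,\Phi_{K'}(x)\\
&\leq\Big(C_3+\frac M2\Big)\big(G_r(e,z)^2+t\big).
\end{align*}
Thus $M\leq C_3+M/2$, and since $M$ is finite, $M\leq2C_3$.
It remains to let $t$ tend to~$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAncona}]
By invariance we may assume that $y=e$.
For $r<R$, combine Lemma~\ref{lemmaCS} with Proposition~\ref{propabsorption} applied to $K'$.
The case $r=R$ follows by monotone convergence.
\end{proof}

\section{Relations between the derivatives of the Green function}\label{Sectionderivatives}
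This section contains the proof of Theorem~\ref{thmGreen}.
By~\eqref{eqderivatives}, we may replace $G'$ and $G''$ by $I^{(1)}$ and $I^{(2)}$.
The function
$$T(x_1,x_2,x_3)=G_r(x_1,x_2)G_r(x_2,x_3)G_r(x_3,x_1)$$
is invariant under left translation, and $I^{(2)}(r)=\sum_{g,g'}T(e,g,g')$.

\subsection{The lower bound}
By~\eqref{eqAi} with $s=0$, followed by~\eqref{eqsuper},
$$I^{(1)}(r)^3\lesssim\sum_{A_1\times A_2\times A_3}\ \prod_{i=1}^3G_r(e,x_i)^2\lesssim\sum_{A_1\times A_2\times A_3}T(x_1,x_2,x_3).$$
Put $g=x_1^{-1}x_2$, $g'=x_1^{-1}x_3$ and $u=x_1^{-1}$.
These determine $(x_1,x_2,x_3)$, and $T(x_1,x_2,x_3)=T(e,g,g')$.
By Lemma~\ref{lemmathreesets}, the products $(e|g)_u$, $(g|g')_u$ and $(e|g')_u$ are at most $K_0$.
Given $(g,g')$, Lemma~\ref{lemmacounting}~(2) leaves a bounded number of choices for $u$.
Hence $I^{(1)}(r)^3\lesssim I^{(2)}(r)$.

\subsection{The upper bound}
Let $x_1=e$.
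For each pair $(x_2,x_3)$, choose $\Hc$ and $a_1,a_2,a_3$ as in Lemma~\ref{lemmatriangle}.
For $i\neq j$, Theorem~\ref{thmAncona} applies at $a_i$ and then at $a_j$, with $K=\delta+2D$:
$$G_r(x_i,x_j)\lesssim G_r(x_i,a_i)G_r(a_i,x_j)\lesssim G_r(x_i,a_i)G_r(a_i,a_j)G_r(a_j,x_j).$$
Put $y_i=a_i^{-1}x_i$, $h=a_1^{-1}a_2\in\Hc$ and $h'=a_1^{-1}a_3\in\Hc$.
Multiplying the bounds for the three sides gives
$$T(e,x_2,x_3)\lesssim T(e,h,h')\prod_{i=1}^3G_r(e,y_i)^2.$$
The map $(x_2,x_3)\mapsto(\Hc,h,h',y_1,y_2,y_3)$ is injective, because $x_2=y_1^{-1}hy_2$ and $x_3=y_1^{-1}h'y_3$.
Summing, we get
$$I^{(2)}(r)\lesssim\Big(G(r)^3+\sum_{\Hc\in\Omega_0}I^{(2)}_{\Hc}(r)\Big)I^{(1)}(r)^3,$$
where $G(r)^3\leq G(R)^3$ is the contribution of the trivial subgroup.
Theorem~\ref{thmGreen} follows. \qed

\section{From the Green function to the return probabilities}\label{Sectionfinal}
We finally prove Theorem~\ref{thmmain}.
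Since the Green moments are finite, Theorem~\ref{thmGreen} gives $G''\asymp(G')^3$ on $[1,R)$.
In other words, the derivative of $(G')^{-2}$ lies between two negative constants.
Since $\mu$ is divergent, $(G')^{-2}$ tends to $0$ at $R$.
Thus $G'(r)\asymp(R-r)^{-1/2}$.
Setting $b_n=R^np_n(e,e)$ and using~\eqref{eqderivatives}, we obtain
\begin{equation}\label{eqseries}
\sum_{k\geq0}(k+1)b_ks^k=I^{(1)}(Rs)\asymp(1-s)^{-1/2}
\end{equation}
for $s\in[1/R,1)$.
This extends to $s\in[0,1)$, both sides being continuous and positive on $[0,1/R]$.

The operator $RP$ is a self-adjoint contraction of $\ell^2(\Gamma)$.
If $k$ is even and $v=(RP)^{k/2}\mathbf{1}_{\{e\}}$, then
\begin{equation}\label{eqmonotone}
b_m=\langle(RP)^{m-k}v,v\rangle\leq\|v\|^2=b_k\qquad\text{for all }m\geq k.
\end{equation}

For the upper bound, let $n\geq2$ and take $s=1-1/n$, so that $s^k\geq1/4$ for $k\leq n$.
Keep only the even indices $k\leq n$ in~\eqref{eqseries}.
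By~\eqref{eqmonotone}, this gives $n^2b_n\lesssim n^{1/2}$, that is, $b_n\lesssim n^{-3/2}$.

For the lower bound, let $n\geq2$ be even, let $L\geq1$ and take $s=1-1/(Ln)$ in~\eqref{eqseries}.
We use the upper bound for the indices $k<n$, and the inequality $b_k\leq b_n$ for the others.
Since $\sum_k(k+1)s^k=(Ln)^2$, we get
$$\kappa\,(Ln)^{1/2}\leq Cn^{1/2}+b_n(Ln)^2,$$
where $\kappa,C>0$ depend neither on $n$ nor on $L$.
Fixing $L$ such that $\kappa L^{1/2}\geq2C$, we find that $b_n\gtrsim n^{-3/2}$ for even $n$.

By aperiodicity, there is an odd integer $m$ with $b_m>0$.
For odd $n>m$, we then have $b_n\geq b_mb_{n-m}\gtrsim n^{-3/2}$.
Hence $R^np_n(e,e)\asymp n^{-3/2}$ for all $n>m$, which is Theorem~\ref{thmmain}. \qed

\end{document}
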